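\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A Characterization of Hunt's Hypothesis (H) for Diffusions with Analytic Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hunt's hypothesis (H) asks that every semipolar set of a Markov process be polar. We determine when it holds for the solution of $dX=V_0(X)dt+\sum_iV_i(X)\circ dB^i$ with real analytic coefficients, in any dimension and with no nondegeneracy assumption. The answer is that on each leaf of the system, the drift $V_0$ must lie almost everywhere in the span of the noise fields $V_i$ and their first brackets $[V_i,V_l]$, and no hypersurface may be tangent to all the noise fields. Longer brackets do not help. We deduce this from two theorems on smooth coefficients. As applications, we characterize (H) for all left-invariant diffusions on Lie groups, and we show that a generic smooth diffusion on $\R^d$ driven by $n\ge2$ Brownian motions satisfies (H) if and only if $d\le n(n+1)/2$.
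\end{abstract}

\section{Introduction and main results}

By the theorem of Kellogg and Evans, the irregular boundary points for the classical Dirichlet problem form a polar set. For the heat equation this is false. Hunt's hypothesis (H) draws the same dividing line among general Markov processes, and it is an old problem to decide on which side a given process lies.

We use the terminology of Blumenthal and Getoor \cite{BG68}. Let $X=(X_t,P^x)$ be a standard process and put $T_A=\inf\{t>0:X_t\in A\}$. A nearly Borel set $A$ is thin if $P^x(T_A=0)=0$ for all $x$, polar if $P^x(T_A<\infty)=0$ for all $x$, and $m$-essentially polar if $P^m(T_A<\infty)=0$, where $P^m=\int P^x\,m(dx)$. The same words apply to subsets of such sets. Subsets of countable unions of thin sets are semipolar. The hypothesis reads
$$
\mbox{(H): every semipolar set is polar.}
$$
Under duality assumptions it is equivalent to the bounded maximum principle and to several other principles of potential theory; see the survey \cite{HS19}.

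Most work on (H) concerns L\'evy processes, where Getoor conjectured that it fails only when a translation component interferes. Sufficient conditions were found by Forst \cite{F75}, Kanda \cite{Ka76}, Glover and Rao \cite{GR86} and Rao \cite{R88}, among others. Sun \cite{Su26a,Su26b} has recently disproved the pure jump form of the conjecture.

Beyond L\'evy processes, the main sufficient condition is the sector condition, under which semipolar sets are essentially polar (Silverstein \cite{Si77}, Fitzsimmons \cite{Fi01}). Hansen and Netuka \cite{HN16} use instead a triangle property of the Green function. Hu, Sun and Wang \cite{HSW19} proved that (H) survives locally absolutely continuous changes of measure and subordination with positive drift, and they deduced (H) for a class of nondegenerate jump-diffusions. For diffusions that may degenerate, necessary and sufficient conditions are known for constant coefficients (Hu and Sun \cite{HS12}) and in dimension one (Li \cite{Li21}).

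This paper solves the problem for stochastic differential equations with analytic coefficients. Let $M$ be a smooth manifold of dimension $d\ge1$ with a countable base, $m$ a measure on $M$ with a smooth positive density, and $V_0,V_1,\dots,V_n$ smooth vector fields. From now on $X$ is the solution, up to its explosion time $\zeta$, of
\begin{equation}\label{sde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^nV_i(X_t)\circ dB^i_t .
\end{equation}
Its generator is $L=\frac12\sum_{i=1}^nV_i^2+V_0$. The indices $i,l$ on vector fields run over $1,\dots,n$ unless stated otherwise. Define
\begin{gather*}
D_1(x)={\rm span}\{V_i(x)\},\qquad D_2(x)={\rm span}\{V_i(x),\,[V_i,V_l](x)\},\\
\Sigma=\{x\in M:V_0(x)\notin D_2(x)\}.
\end{gather*}
Let $\mathcal L(x)$ be the space of values at $x$ of the Lie algebra generated by $V_0,\dots,V_n$. {\it H\"ormander's condition} means that $\mathcal L(x)=T_xM$ for all $x$. A {\it hypersurface} is a nonempty embedded smooth submanifold of codimension one, not necessarily closed.

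If $M$ and the fields are real analytic, then by Nagano's theorem \cite{Na66} $M$ is partitioned into maximal connected immersed analytic submanifolds $N$ with $T_xN=\mathcal L(x)$ for $x\in N$. We call them the {\it leaves}. Our main result is the following.

\begin{thm}\label{thm-1}
Suppose that $M$ and $V_0,\dots,V_n$ are real analytic. Then $X$ satisfies (H) if and only if every leaf $N$ of positive dimension has the following two properties.

(a) $V_0(x)\in D_2(x)$ for almost every $x\in N$, with respect to volume on $N$.

(b) There is no hypersurface of $N$ to which $V_1,\dots,V_n$ are everywhere tangent.
\end{thm}

A hypersurface as in (b) contains a piece that $X$ crosses in one direction only, just as uniform motion crosses a point. Condition (a) is less expected. It can fail when $V_1,\dots,V_n$ alone generate the tangent space, so that $X$ has smooth transition densities and $L$ obeys the strong maximum principle (Example \ref{engel}). The change of measure theorem of \cite{HSW19} allows one to add drifts along $D_1$. Theorem \ref{thm-1} shows that the threshold is $D_2$. The same threshold occurs in the work of Ben Arous and L\'eandre \cite{BL91} on the heat kernel on the diagonal.

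Theorem \ref{thm-1} rests on two results which need only smooth coefficients.

\begin{thm}\label{thm-2}
(i) If $m(\Sigma)>0$, then $\Sigma$ contains a compact thin set which is not $m$-essentially polar. In particular, (H) fails.

(ii) Under H\"ormander's condition, every semipolar set disjoint from $\Sigma$ is polar. In particular, (H) holds if $\Sigma=\emptyset$.
\end{thm}

The characteristic set of a hypersurface $S$ is
$$
C(S)=\{x\in S:V_1(x),\dots,V_n(x)\in T_xS\}.
$$
When $d=1$, surface measure means counting measure.

\begin{thm}\label{thm-3}
Under H\"ormander's condition, a hypersurface $S$ contains a semipolar set which is not polar if and only if $C(S)$ has positive surface measure.
\end{thm}

Section \ref{sec2} proves Theorem \ref{thm-2}(i), by constructing on a set of positive measure a function which grows at unit speed along the paths. Section \ref{sec3} proves Theorems \ref{thm-3} and \ref{thm-2}(ii), by magnifying the process just before it hits a thin set. Theorem \ref{thm-1} is derived in Section \ref{sec4}, and Section \ref{sec5} contains applications.

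\section{Proof of Theorem \ref{thm-2}(i)}\label{sec2}

\subsection{Preliminary lemmas}

In this section we assume that $M=\R^d$, that $m$ is Lebesgue measure and that $V_0,\dots,V_n$ have compact support. Let $(P_t)$ be the semigroup of $X$ and $L^*$ the formal adjoint of $L$. For $f\in C_c^\infty$ we have $\frac{d}{dt}\int P_tf\,dm=\int (P_tf)L^*1\,dm$, and $L^*1$ is bounded. Hence
\begin{equation}\label{mP}
e^{-Ct}m\le mP_t\le e^{Ct}m,\qquad t\ge0 .
\end{equation}
Here and below, $c$ and $C$ are positive constants which may change from line to line.

These assumptions cost no generality. Indeed, let $A$ be a compact subset of a small coordinate ball $O$, and cut off the fields outside a neighborhood of $\overline O$. This does not change the process before it leaves $O$, so it does not affect the thinness of $A$. Suppose that $A$ is not $m$-essentially polar for the new process. By the Markov property at rational times and (\ref{mP}), the points of $O$ from which $A$ is hit before leaving $O$ with positive probability form a set of positive measure. So $A$ is not $m$-essentially polar for the original process either.

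\begin{lem}\label{taylor}
Let $f$ be smooth, with derivatives of orders one to three bounded by $C_0$. Suppose that $0\le\varepsilon\le1$ and $|V_if(x)|+|V_lV_if(x)|\le\varepsilon$ for all $i,l$. Then
$$
E^x\Big[\sup_{s\le t}|f(X_s)-f(x)-sV_0f(x)|^2\Big]\le Ct^3,\qquad \varepsilon\le t\le1,
$$
where $C$ depends only on $C_0$ and the vector fields.
\end{lem}
\pf For $s\le1$ we have $E^x|X_s-x|^2\le Cs$. Therefore
$$
E^x|V_lV_if(X_s)|^2+E^x|Lf(X_s)-V_0f(x)|^2\le C(\varepsilon^2+s).
$$
It\^o's formula for $V_if$ then gives $E^x|V_if(X_s)|^2\le C(\varepsilon^2+s^2)$. Now apply the inequalities of Doob and Cauchy--Schwarz to
$$
f(X_s)-f(x)-sV_0f(x)=\sum_i\int_0^sV_if(X_u)\,dB_u^i+\int_0^s(Lf(X_u)-V_0f(x))\,du .
$$
The resulting bound is $C(\varepsilon^2t+t^3)$.\epf

\begin{lem}\label{slab}
Let $K_1\supset K_2\supset\cdots$ be compact sets and let $0<\varepsilon_j\to0$. Suppose that $m(K_j)\ge c\varepsilon_j$ and
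\begin{equation}\label{return}
P^x(X_s\in K_j\ \mbox{for some}\ s\in[t/2,t])\le Ct^{1/4},\qquad x\in K_j,\ \varepsilon_j\le t\le1,
\end{equation}
with $c,C$ independent of $j$. Then $A=\bigcap_jK_j$ is thin and is not $m$-essentially polar.
\end{lem}
\pf If $x\in A$, then (\ref{return}) holds for all $t\in(0,1]$ with $A$ in place of $K_j$. The Borel--Cantelli lemma along $t=2^{-k}$ gives $P^x(T_A=0)=0$. Since $A$ is closed, it is thin.

Summing (\ref{return}) over dyadic $t$, we find $t_0\in(0,1/2]$ such that, for all $j$ and $x\in K_j$, the process started at $x$ avoids $K_j$ during $[\varepsilon_j,t_0]$ with probability at least $1/2$. Call $s\in[t_0,2t_0]$ good if $X_s\in K_j$ and $X$ avoids $K_j$ during $[s+\varepsilon_j,s+t_0]$. Any two good times differ by at most $\varepsilon_j$. Let $\Omega_j$ be the event that $X$ visits $K_j$ during $[t_0,2t_0]$. The Markov property and (\ref{mP}) give
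$$
\varepsilon_jP^m(\Omega_j)\ge\int_{t_0}^{2t_0}P^m(s\mbox{ is good})\,ds\ge\frac12\int_{t_0}^{2t_0}mP_s(K_j)\,ds\ge c\varepsilon_j .
$$
Also $P^m(\Omega_1)<\infty$, because all points outside a compact set are traps. Thus $P^m(\bigcap_j\Omega_j)>0$. On this intersection $X$ visits $A$ during $[t_0,2t_0]$, by compactness and the continuity of paths.\epf

The next lemma gives an approximate primitive, on a set of positive measure, of a 1-form which is closed only along certain directions. It is in the spirit of the Lusin type theorems of Alberti \cite{Al91} and Balogh \cite{Ba03}. The proof uses partitions with small boundaries, as in Christ \cite{Ch90}.

\begin{lem}\label{lusin}
Let $F\subset\R^d$ be compact with $m(F)>0$, and let $p\mapsto\Pi_p$ be a Lipschitz map from $F$ to the orthogonal projections of a fixed rank. Let $\omega$ be a smooth compactly supported 1-form such that $d\omega_p(a,b)=0$ whenever $p\in F$ and $a,b\in\ker\Pi_p$. Write $\ell(p,q)$ for the integral of $\omega$ along the segment from $p$ to $q$, and put
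$$
\|v\|_p=\max\{|v-\Pi_pv|,\,|\Pi_pv|^{1/2}\}.
$$
Then there are a compact set $K\subset F$ with $m(K)>0$ and a continuous function $\varphi$ on $K$ such that
\begin{equation}\label{whitney}
|\varphi(q)-\varphi(p)-\ell(p,q)|\le C\|q-p\|_p^{5/2},\qquad p,q\in K .
\end{equation}
\end{lem}
\pf {\it Step 1.} The function $\|\cdot\|_p$ is even and subadditive. The box $\{x:\|x-p\|_p\le r\}$ has volume $c_0r^Q$, where $Q=d+{\rm rank}\,\Pi_p$ and $c_0$ does not depend on $p$. If $\|v\|_p\le s\le1$, then $|v|\le2s$ and $|\Pi_{p'}v|\le s^2+Cs|p-p'|$. Hence, for $p,p'\in F$,
\begin{equation}\label{change}
\|v\|_p\le s\le r\le1,\quad |p-p'|\le4r\quad\Longrightarrow\quad\|v\|_{p'}\le C\sqrt{sr}.
\end{equation}
Suppose that $p\in F$, $r\le1$, and that $\|x-p\|_p$ and $\|y-p\|_p$ are $O(r)$. Then $x-p$ and $y-p$ are within $O(r^2)$ of vectors of length $O(r)$ in $\ker\Pi_p$. Stokes' theorem on the triangle $pxy$ gives
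\begin{equation}\label{stokes}
\ell(x,y)+\ell(y,p)-\ell(x,p)=\tfrac12d\omega_p(x-p,y-p)+O(r^3)=O(r^3).
\end{equation}

{\it Step 2.} Let $r_k=2^{-k}$. For each $k\ge1$, choose centers $z_{k,1},z_{k,2},\ldots\in F$ one after another, each outside the boxes
$$
R_{k,a}=\{x:\|x-z_{k,a}\|_{z_{k,a}}\le r_k\}
$$
of its predecessors, for as long as possible. By (\ref{change}), the boxes with these centers and radius $\delta r_k$ are disjoint if $\delta$ is a small constant. So the procedure stops after at most $Cr_k^{-Q}$ steps, and the boxes $R_{k,a}$ cover $F$. The open set
$$
E_k=\bigcup_a\Big\{x:\big|\|x-z_{k,a}\|_{z_{k,a}}-r_k\big|<r_k^{11/10}\Big\}
$$
has measure at most $Cr_k^{1/10}$. Fix $k_0$ so large that $K=F\setminus\bigcup_{k\ge k_0}E_k$ has positive measure.

For $p\in K$, let $z_k(p)$ be the center of the first box $R_{k,a}$ containing $p$. We claim that, for a small constant $\delta_1$,
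\begin{equation}\label{same}
p,q\in K,\quad k\ge k_0,\quad\|q-p\|_p\le\delta_1r_k^{6/5}\quad\Longrightarrow\quad z_k(p)=z_k(q).
\end{equation}
Indeed, suppose that one of $p,q$ lies in $R_{k,a}$. Then $|p-z_{k,a}|\le4r_k$, and (\ref{change}) gives $\|q-p\|_{z_{k,a}}\le C\sqrt{\delta_1}\,r_k^{11/10}<r_k^{11/10}$. Since neither point is in $E_k$, both lie in $R_{k,a}$.

{\it Step 3.} For $p\in K$ and $k\ge k_0$, define
$$
\varphi_k(p)=\sum_{j=k_0}^{k-1}\ell(z_j(p),z_{j+1}(p))+\ell(z_k(p),p).
$$
By (\ref{change}), $\|z_k(p)-p\|_p\le Cr_k$. So (\ref{stokes}) gives $|\varphi_{k+1}-\varphi_k|\le Cr_k^3$. Thus $\varphi=\lim_k\varphi_k$ exists and is bounded, and $|\varphi-\varphi_k|\le Cr_k^3$.

By boundedness, it suffices to prove (\ref{whitney}) when $0<s:=\|q-p\|_p\le\delta_1r_{k_0}^{6/5}$. Take the largest $k$ with $s\le\delta_1r_k^{6/5}$, so that $r_k^3\le Cs^{5/2}$. By (\ref{same}), $z_j(p)=z_j(q)$ for $k_0\le j\le k$. With $z=z_k(p)$ we get from (\ref{stokes})
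$$
\varphi_k(q)-\varphi_k(p)-\ell(p,q)=\ell(z,q)+\ell(q,p)-\ell(z,p)=O(r_k^3).
$$
This proves (\ref{whitney}), which in turn implies that $\varphi$ is continuous.\epf

\subsection{Proof of Theorem \ref{thm-2}(i)}

For $x\in\Sigma$, choose a family $\mathcal A_1$ of fields $V_i$ whose values at $x$ form a basis of $D_1(x)$. Enlarge it by brackets $[V_i,V_l]$ to a family $\mathcal A_2$ whose values form a basis of $D_2(x)$. There are finitely many possible choices, so one choice works on a compact set $F_0\subset\Sigma$ of positive measure, which we may take inside a small coordinate ball. We localize as in \S2.1.

The fields in $\mathcal A_2\cup\{V_0\}$ are linearly independent near $F_0$. Hence the orthogonal projection $\Pi_p$ onto $D_1(p)^\perp$ is Lipschitz on $F_0$, and there is a smooth compactly supported 1-form $\omega$ with
$$
\omega(V_0)=1,\qquad\omega(V_i)=0,\qquad\omega([V_i,V_l])=0\qquad\mbox{on }F_0 .
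$$
The gradients of the functions $\omega(V_i)$ vanish at the density points of $F_0$. Let $F\subset F_0$ be a compact set of density points with $m(F)>0$. On $F$ we have
$$
d\omega(V_i,V_l)=V_i(\omega(V_l))-V_l(\omega(V_i))-\omega([V_i,V_l])=0 .
$$
So Lemma \ref{lusin} applies and provides $K$ and $\varphi$.

Fix $p\in K$ and put $f=\ell(p,\cdot)$. Its derivatives of orders one to three are bounded uniformly in $p$. Taylor's formula gives
$$
df_q(v)=\omega_q(v)-\tfrac12d\omega_p(q-p,v)+O(|q-p|^2|v|).
$$
It follows that $V_0f(p)=1$, $V_if(p)=0$ and
$$
V_lV_if(p)=V_l(\omega(V_i))(p)-\tfrac12d\omega_p(V_l,V_i)=0 .
$$
By Lemma \ref{taylor} with $\varepsilon=0$, we get $E^p[\sup_{s\le t}|\ell(p,X_s)-s|]\le Ct^{3/2}$ for $t\le1$. Moreover $|\Pi_pV_i(x)|\le C|x-p|$, so the usual moment estimates for (\ref{sde}) give
$$
E^p\Big[\sup_{s\le t}\|X_s-p\|_p^4\Big]\le E^p\Big[\sup_{s\le t}|X_s-p|^4+\sup_{s\le t}|\Pi_p(X_s-p)|^2\Big]\le Ct^2 .
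$$
Combining these two bounds with (\ref{whitney}), we obtain
\begin{equation}\label{clock}
E^p\Big[\sup_{s\le t,\ X_s\in K}|\varphi(X_s)-\varphi(p)-s|\Big]\le Ct^{5/4},\qquad p\in K,\ t\le1 .
\end{equation}

Let $J_0\supset\varphi(K)$ be a compact interval of positive length. By repeated bisection we find nested compact intervals $J_j$ of length $2^{-j}|J_0|$ such that $K_j=\varphi^{-1}(J_j)$ has measure at least $2^{-j}m(K)$. Put $\varepsilon_j=4|J_j|$. If $p\in K_j$, $t\ge\varepsilon_j$ and $X_s\in K_j$ for some $s\in[t/2,t]$, then the supremum in (\ref{clock}) is at least $t/4$. Markov's inequality gives (\ref{return}), and Lemma \ref{slab} completes the proof.\epf

\section{Proofs of Theorems \ref{thm-3} and \ref{thm-2}(ii)}\label{sec3}

In this section $M$ is again a general manifold, with a fixed Riemannian metric, and H\"ormander's condition is in force. We write $(U^\lambda)$ for the resolvent of $X$. Functions on $M$ are taken to vanish at the cemetery.

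\subsection{Preliminary lemmas}

We use three results from the literature. In the first two, $\mathcal P=\frac12\sum_iW_i^2+W_0+b$ has smooth coefficients on an open subset of $\R^d$, and $W_0,\dots,W_n$ satisfy H\"ormander's condition. The formal adjoint of $\mathcal P$ is an operator of the same kind, with the same $W_1,\dots,W_n$.

\medskip\noindent{\bf (R1)} (H\"ormander \cite{Ho67}; for the uniformity see \cite[Theorem B.1]{CHT21}.) If $w$ is a distribution and $\mathcal Pw$ is smooth, then $w$ is smooth. Let $\mathcal P_j$ be such operators whose coefficients converge in $C^\infty$ to those of $\mathcal P$, with a common bound on the length of the brackets needed to span. Then there is $\varepsilon_0>0$ such that, for $s\in\R$ and $\chi,\chi'\in C_c^\infty$ with $\chi'=1$ near ${\rm supp}\,\chi$,
$$
\|\chi w\|_{H^{s+\varepsilon_0}}\le C\big(\|\chi'\mathcal P_jw\|_{H^s}+\|\chi'w\|_{H^s}\big)
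$$
for all smooth $w$, with $C$ independent of $j$.

\medskip\noindent{\bf (R2)} (Bony \cite[Section 3]{Bo69}.) If $g\ge0$ is smooth and $\mathcal Pg=0$, then an integral curve of one of $W_1,\dots,W_n$ which meets $\{g=0\}$ is contained in $\{g=0\}$. The sign of $b$ plays no role because $g\ge0$.

\medskip\noindent{\bf (R3)} (Nagel, Stein and Wainger \cite{NSW85}, in the form of \cite[Section 7.1]{SS18}.) Give $V_0$ weight 2 and $V_1,\dots,V_n$ weight 1, and let $|I|$ be the total weight of an iterated bracket $V_I$. Suppose that the $V_I$ with $|I|\le\nu$, where $\nu\ge2$, span the tangent space near a compact set. Let $\BB$ be the open unit ball of $\R^d$. For $p$ in the compact set and small $r>0$ there is a diffeomorphism $\Phi_{p,r}$ from $\BB$ onto an open set of diameter $O(r)$, with $\Phi_{p,r}(0)=p$, which has the following properties. The fields $\Phi_{p,r}^*(r^{|I|}V_I)$, $|I|\le\nu$, are bounded in $C^k(\BB)$ for each $k$, and some $d$ of them have determinant bounded away from zero on $\BB$. These bounds are uniform in $p$ and $r$.

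\medskip We also use the backward equation in its weak form: for bounded Borel $w$,
\begin{equation}\label{back}
t^{-1}(P_tw-w)\to Lw\quad\mbox{in the sense of distributions as }t\downarrow0 .
\end{equation}
This is a local statement, since $X$ leaves a small ball around its starting point before time $t$ with probability $o(t)$, locally uniformly. In the setting of \S2.1 it follows from (\ref{mP}) and the identity $\int f(P_tw-w)\,dm=\int_0^t\int (L^*f)P_sw\,dm\,ds$, $f\in C_c^\infty$, which extends from smooth $w$ to bounded Borel $w$.

By (\ref{back}), $(\lambda-L)U^\lambda f=f$ for bounded Borel $f$. If $K$ is compact, the function $u_\lambda(x)=E^x[e^{-\lambda T_K}]$ is $\lambda$-excessive and $0\le u_\lambda-e^{-\lambda t}P_tu_\lambda\le P^{\,\cdot}(T_K\le t)$. So (\ref{back}) also gives
\begin{equation}\label{harm}
(\lambda-L)u_\lambda\ge0\ \mbox{ on }M,\qquad(\lambda-L)u_\lambda=0\ \mbox{ on }M\setminus K .
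\end{equation}

\begin{lem}\label{green}
Let $O$ be open with exit time $\sigma$, let $x\in O$ and let $\kappa>0$. The measure $\gamma(f)=E^x\int_0^\sigma\kappa e^{-\kappa t}f(X_t)\,dt$ has a density $g$ with respect to $m$. On $O\setminus\{x\}$ this density is smooth and $(\kappa-L^*)g=0$. In particular $U^\kappa(x,\cdot)\ll m$.
\end{lem}
\pf It\^o's formula gives $\gamma(\kappa f-Lf)=\kappa f(x)$ for $f\in C_c^\infty(O)$. By (R1), it remains to show that $\gamma(\{x\})=0$. Use coordinates with $x=0$, and let $\psi\in C_c^\infty(\R^d)$. If some $V_i(0)\ne0$, take $f_\varepsilon=\varepsilon^2\psi(\cdot/\varepsilon)$ with $\psi(y)=|y|^2$ near 0. Otherwise $V_0(0)\ne0$ and the second order coefficients of $L$ are $O(|y|^2)$, and we take $f_\varepsilon=\varepsilon\psi(\cdot/\varepsilon)$ with $\psi(y)=\langle y,V_0(0)\rangle$ near 0. In both cases $f_\varepsilon\to0$ uniformly, and $Lf_\varepsilon$ converges boundedly to a positive multiple of $1_{\{0\}}$. Hence $\gamma(\{0\})=0$.\epf

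\begin{lem}\label{energy}
Let $0<\lambda\le1$ and let $u\le1$ be a Borel $\lambda$-excessive function. For $0\le\chi\in C_c^\infty(M)$, put $c_\chi=\int(|L^*\chi|+2\chi)\,dm$.

(i) For each $k\ge1$ there is a smooth $w$ with $0\le w\le1$, $|Lw|\le k+1$ and $\int\chi|u-w|\,dm\le2c_\chi/k$.

(ii) The distributions $V_iu$ belong to $L^2_{loc}$, and $\sum_i\int\chi(V_iu)^2dm\le c_\chi$.
\end{lem}
\pf The functions $u^k=kU^{\lambda+k}u$ increase to $u$, and
$$
Lu^k=\lambda u^k-k(u-u^k)\le1 .
$$
Testing the equality against $\chi$ gives $k\int\chi(u-u^k)\,dm\le c_\chi$. Choose smooth $f_j$ with $0\le f_j\le1$ and $f_j\to u$ a.e., and put $w_j=kU^{\lambda+k}f_j$. By Lemma \ref{green}, $w_j\to u^k$. We have $Lw_j=(\lambda+k)w_j-kf_j$, so by (R1) we may replace $w_j$ by a smooth version. Then $|Lw_j|\le k+1$ and $Lw_j\to Lu^k$ a.e. Taking $w=w_j$ with $j$ large proves (i).

Next, $\sum_i(V_iw_j)^2=L\big((1-w_j)^2\big)+2(1-w_j)Lw_j$. By dominated convergence,
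$$
\limsup_{j\to\infty}\sum_i\int\chi(V_iw_j)^2dm\le\int|L^*\chi|\,dm+2\int\chi(1-u^k)Lu^k\,dm\le c_\chi .
$$
Letting $j\to\infty$ and then $k\to\infty$, we obtain (ii) by weak lower semicontinuity.\epf

\begin{lem}\label{announce}
Let $K$ be compact, thin and not polar, and write $T=T_K$. For each $\varepsilon>0$ there are $\lambda\ge1$ and a point $p$ within distance $\varepsilon$ of $K$ such that
$$
u_\lambda(p)\ge1-\varepsilon,\qquad E^p[e^{-\lambda T}u_\lambda(X_T)]\le\varepsilon .
$$
\end{lem}
\pf Since $T>0$ a.s.\ and $K$ is not polar, the Markov property at a small time gives $x\notin K$ with $P^x(T<\infty)>0$. By thinness, $u_\lambda\downarrow0$ pointwise as $\lambda\to\infty$. Fix $\lambda\ge1$ with $P^x(T<\infty,\ u_\lambda(X_T)<\varepsilon)>0$, and put $\xi=e^{-\lambda T}(1-u_\lambda(X_T))1_{\{T<\infty\}}$.

Let $T_j$ be the hitting time of the closed $1/j$-neighborhood of $K$. Paths are continuous and leave every compact set at a finite explosion time. So, under $P^x$, we have $T_j\uparrow T$, with $T_j<T$ and $X_{T_j}\to X_T$ on $\{T<\infty\}$. Thus $\xi$ is measurable with respect to $\bigvee_j\mathcal F_{T_j}$, where $(\mathcal F_t)$ is the usual filtration of $X$. On $\{T<\infty\}$, martingale convergence gives
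$$
e^{-\lambda T_j}E^{X_{T_j}}[\xi]=E^x[\xi\,|\,\mathcal F_{T_j}]\to\xi ,
$$
that is, $E^{X_{T_j}}[\xi]\to1-u_\lambda(X_T)$. Hence there are points $p$ arbitrarily close to $K$ with $E^p[\xi]>1-\varepsilon$. Both inequalities follow, because $E^p[\xi]=u_\lambda(p)-E^p[e^{-\lambda T}u_\lambda(X_T)]$.\epf

The argument for the next lemma goes back to Derridj \cite{De72}.

\begin{lem}\label{char}
Let $S$ be a hypersurface, given in local coordinates $(y,z)$ by $z=0$. At almost every point of $C(S)$ for surface measure, $V_lV_iz=0$ for all $i,l$, all iterated brackets of $V_1,\dots,V_n$ are tangent to $S$, and $V_0$ is not tangent to $S$. In particular, $C(S)\setminus\Sigma$ has surface measure zero.
\end{lem}
\pf Suppose that smooth fields $Z,Z'$ are tangent to $S$ at the points of a Borel set $E\subset S$. The function $Zz$ vanishes on $E$, so its derivatives along $S$ vanish at the density points of $E$. Thus $Z'Zz=0$ a.e.\ on $E$, and by symmetry $[Z,Z']$ is tangent to $S$ a.e.\ on $E$. Induction with $E=C(S)$ gives the first two assertions. On $E=\{x\in C(S):V_0z(x)=0\}$, the same induction gives $\mathcal L(x)\subset T_xS$ a.e. So this set is null by H\"ormander's condition.\epf

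\begin{lem}\label{null}
Let $S$ be as in Lemma \ref{char}. A compact thin set $K\subset C(S)$ which lies in the coordinate chart and has surface measure zero is polar.
\end{lem}
\pf If $d=1$, then $K$ is empty, so let $d\ge2$. Put $u=u_1$. By (\ref{harm}), $\mu=(1-L)u$ is a positive measure carried by $K$. Let $K^\delta$ be the $\delta$-neighborhood of $K$ in $\R^{d-1}$. Its volume $|K^\delta|$ tends to 0 with $\delta$. Choose $a_\delta\in C_c^\infty(K^\delta)$ and $\eta\in C_c^\infty(-1,1)$ with values in $[0,1]$, such that $a_\delta=1$ on $K$, $|\nabla a_\delta|\le C/\delta$ and $\eta(0)=1$. Put
$$
f_\delta(y,z)=a_\delta(y)\,\eta(z/\delta^2).
$$
The support of $f_\delta$ has measure at most $C\delta^2|K^\delta|$. On it $|V_iz|\le C\delta$, since $V_iz=0$ on $K$. Thus $|V_if_\delta|\le C/\delta$ and $|V_0f_\delta|\le C/\delta^2$, and so
$$
\|f_\delta\|_{L^1}+\|V_0^*f_\delta\|_{L^1}+\sum_i\|V_i^*f_\delta\|_{L^2}^2\le C|K^\delta|\to0 .
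$$
By Lemma \ref{energy}(ii),
$$
\mu(K)=\int f_\delta\,d\mu=\int\Big(uf_\delta-uV_0^*f_\delta-\frac12\sum_i(V_iu)V_i^*f_\delta\Big)dm\to0 .
$$
Hence $\mu=0$, and by (R1) $u$ agrees a.e.\ with a bounded smooth function $\tilde u$. By Lemma \ref{green}, $u=\lim_kkU^{1+k}u=\lim_kkU^{1+k}\tilde u=\tilde u$ everywhere.

Suppose that $K$ is not polar. Since $u\ge u_\lambda$ for $\lambda\ge1$, Lemma \ref{announce} and the continuity of $u$ give a point $x\in K$ with $u(x)=1$. This contradicts the thinness of $K$.\epf

\subsection{A blow-up argument}

\begin{pro}\label{blow}
A compact thin set $K$ is polar in each of the following cases.

(A) Near $K$ we have $V_0=\sum_ib_iV_i+\sum_{i,l}c_{il}[V_i,V_l]+Z$, where $b_i,c_{il}$ are smooth functions and the smooth field $Z$ vanishes to infinite order on $K$.

(B) There are a smooth function $h$ near $K$ and an index $i\in\{1,\dots,n\}$ such that $h=0$ and $V_ih\ne0$ on $K$.
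\end{pro}
\pf In both cases some $V_i$ is nonzero at each point of $K$; in case (A) this follows from H\"ormander's condition. If $d=1$, such a point is regular for itself, so $K$ is empty. Let $d\ge2$ and suppose that $K$ is not polar. Take $\lambda_j$ and $p_j$ from Lemma \ref{announce} with $\varepsilon=1/j$, $j\ge3$, and write $T=T_K$.

{\it Step 1. Choice of the scale.} Apply (R3) to a compact neighborhood of $K$, and let $\BB'=\frac12\BB$. Let ${\bf e}$ be an independent exponential time of rate $\kappa$. We fix $\kappa$ so large that every diffusion started at 0, whose fields obey the bounds in (R3), leaves $\BB'$ before time ${\bf e}$ with probability at most $1/4$.

The function $\alpha\mapsto u_\alpha(p_j)$ is continuous, exceeds $1/2$ at $\lambda_j$ and decreases to 0. Choose $\alpha_j>\lambda_j$ with $u_{\alpha_j}(p_j)=1/2$, and put
$$
r_j=(\kappa/\alpha_j)^{1/2},\qquad\tau_j=r_j^2\,{\bf e}.
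$$
Then $P^{p_j}(T\le\tau_j)=1/2$. Jensen's inequality gives $1/2\ge(1-1/j)^{\alpha_j/\lambda_j}$. Hence $\lambda_jr_j^2\to0$, and also $r_j\to0$.

The Markov property gives
$$
E^{p_j}[1-u_{\lambda_j}(X_{\tau_j});\,\tau_j<T]\le E^{p_j}[1-e^{-\lambda_jT}]\le1/j .
$$
The strong Markov property at $T$ and the excessivity of $u_{\lambda_j}$ give
$$
E^{p_j}[e^{-\lambda_j\tau_j}u_{\lambda_j}(X_{\tau_j});\,T\le\tau_j]\le E^{p_j}[e^{-\lambda_jT}u_{\lambda_j}(X_T)]\le1/j .
$$
Since $\lambda_j\tau_j\to0$, we conclude that
\begin{equation}\label{bern}
\mbox{the $P^{p_j}$-law of }u_{\lambda_j}(X_{\tau_j})\mbox{ converges weakly to }\tfrac12(\delta_0+\delta_1).
\end{equation}
Put $\Phi_j=\Phi_{p_j,r_j}$. With probability at least $1/4$, the process hits $K$ by time $\tau_j$ and has not left $\Phi_j(\BB')$ by then. In particular,
\begin{equation}\label{meets}
\Phi_j(\BB')\cap K\ne\emptyset .
\end{equation}

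{\it Step 2. Passage to the limit.} We pass to subsequences freely. Put
$$
W_0^j=\Phi_j^*(r_j^2V_0),\qquad W_i^j=\Phi_j^*(r_jV_i),\qquad v_j=u_{\lambda_j}\circ\Phi_j ,
$$
so that the iterated brackets are $W_I^j=\Phi_j^*(r_j^{|I|}V_I)$. By (R3) we may assume that $p_j\to p\in K$, and that these fields converge in $C^\infty(\BB)$ to fields $W_0,\dots,W_n$ satisfying H\"ormander's condition. Let $L_j$ and $L_\infty$ be the corresponding operators, and $Y^j$ and $Y$ the corresponding diffusions started at 0. Up to its exit from $\BB'$, the process $Y^j$ has the law of $\Phi_j^{-1}(X_{r_j^2t})$ under $P^{p_j}$.

The function $u_{\lambda_j}$ is $\lambda_jr_j^2$-excessive for $(X_{r_j^2t})$. Apply Lemma \ref{energy} to this process in the chart $\Phi_j$, with $m$ equal to the Lebesgue measure of the chart near the support of $\chi\in C_c^\infty(\BB)$. The constants $c_\chi$ are bounded in $j$. By part (i) and (R1), for each $k$ the sequence $(v_j)$ is within $C/k$ in $L^1(\chi\,dx)$ of a sequence bounded in $H^{\varepsilon_0}_{loc}$. So $(v_j)$ is relatively compact in $L^1_{loc}(\BB)$, and we may assume that $v_j\to v$ a.e. By part (ii),
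\begin{equation}\label{H1}
W_iv\in L^2_{loc}(\BB),\qquad i=1,\dots,n .
\end{equation}

Let $\gamma_j=g_j\,dx$ and $\gamma=g\,dx$ be the measures of Lemma \ref{green} for $Y^j$ and $Y$, with $O=\BB'$. The $g_j$ are bounded in $L^1$, hence in $H^{-d}$, and they solve $(\kappa-L_j^*)g_j=0$ on $\BB'\setminus\{0\}$. By iterating (R1), we may assume that they converge locally uniformly on this set to a function $g_\infty$.

After the fields are cut off outside a neighborhood of $\overline{\BB'}$, the processes $Y^j$ converge in law to $Y$. For $0\le f\in C_c(\BB'\setminus\{0\})$, the integral $\int_0^\sigma e^{-\kappa t}f(Y_t)\,dt$ is a lower semicontinuous function of the path, where $\sigma$ is the exit time from $\BB'$. Therefore $\gamma(f)\le\liminf_j\gamma_j(f)$, and so $g\le g_\infty$. For continuous $F:[0,1]\to[0,\infty)$, Fatou's lemma and (\ref{bern}) now give
$$
\int F(v)\,d\gamma\le\liminf_{j\to\infty}\int F(v_j)\,d\gamma_j\le\lim_{j\to\infty}E^{p_j}[F(u_{\lambda_j}(X_{\tau_j}))]=\frac{F(0)+F(1)}2 .
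$$
Thus $v\in\{0,1\}$ $\gamma$-a.e., and each of $\{v=0\}$ and $\{v=1\}$ has $\gamma$-measure at most $1/2$. Since $\gamma(\BB')\ge3/4$,
\begin{equation}\label{noncon}
v\mbox{ is not }\gamma\mbox{-a.e.\ constant.}
\end{equation}

Let $G$ be the open set $\{x\in\BB'\setminus\{0\}:g(x)>0\}$. By (\ref{H1}) and Friedrichs' mollification lemma, $W_i(v^2)=2vW_iv$. On $G$ we have $v^2=v$ and $|2v-1|=1$ a.e. It follows that
\begin{equation}\label{zero}
W_iv=0\ \mbox{ on }G,\qquad i=1,\dots,n .
\end{equation}

{\it Step 3. Case (A).} Near $K$ write $Z=\sum_{|I|\le\nu}z_IV_I$, with smooth functions $z_I$ vanishing to infinite order on $K$. By (\ref{meets}), $\Phi_j(\BB)$ lies within distance $O(r_j)$ of $K$. So $z_I\circ\Phi_j$ is smaller than any power of $r_j$, and
$$
\Phi_j^*(r_j^2Z)=\sum_Ir_j^{2-|I|}(z_I\circ\Phi_j)W_I^j\to0 .
$$
Also $\Phi_j^*(r_j^2b_iV_i)\to0$. Hence $W_0=\sum_{i,l}c_{il}(p)[W_i,W_l]$, and $W_1,\dots,W_n$ alone generate the tangent space at every point. By Chow's theorem, any two points of the connected set $\BB'\setminus\{0\}$ are joined within it by a chain of integral curves of these fields. So $G=\BB'\setminus\{0\}$ by (R2). By (\ref{zero}), all brackets of $W_1,\dots,W_n$ annihilate $v$ on $G$. Thus $v$ is a.e.\ constant on $G$, contrary to (\ref{noncon}).

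{\it Step 4. Case (B).} Say $i=1$, and put $h_j=r_j^{-1}h\circ\Phi_j$. The functions $W_I^jh_j=r_j^{|I|-1}(V_Ih)\circ\Phi_j$, $|I|\le\nu$, are uniformly bounded. So the $h_j$ are uniformly Lipschitz by (R3), and each has a zero by (\ref{meets}). We may assume that $h_j\to h_\infty$ uniformly. Since $W_1^jh_j\to V_1h(p)\ne0$ uniformly, $W_1$ has no zeros and $h_\infty$ is strictly monotone along its integral curves.

A compact subset of $\{h_\infty\ne0\}$ is disjoint from $\Phi_j^{-1}(K)$ for large $j$. By (\ref{harm}), $L_jv_j=\lambda_jr_j^2v_j$ off $\Phi_j^{-1}(K)$. Hence $L_\infty v=0$ on $\{h_\infty\ne0\}$, and by (R1) we may take $v$ smooth on this open set.

Fix $q\in\BB'$. Choose a neighborhood $J\times O\subset\BB'$ of $q$, where $J$ is an interval, with coordinates $(s,y)$ in which $W_1=\partial_s$. After shrinking $O$, there is $s_0\in J$ such that $h_\infty\ne0$ on $\{s_0\}\times O$. Each segment $J\times\{y\}$, apart from one which may contain the center of $\BB'$, is either contained in $G$ or disjoint from $G$, by (R2). Thus (\ref{zero}) gives
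$$
v(s,y)=v(s_0,y)\qquad\mbox{for }\gamma\mbox{-a.e. }(s,y)\in J\times O .
$$
The right side is continuous on $J\times O$. So near each point of $\BB'$, the function $v$ agrees $\gamma$-a.e.\ with a continuous function. On the support $R$ of $\gamma$ in $\BB'$, these local versions agree with each other. They define a continuous function $\tilde v:R\to\{0,1\}$ with $\tilde v=v$ $\gamma$-a.e.

Almost surely $Y_t\in R$ for almost every $t<\sigma$, and hence by continuity for every $t\in[0,\sigma)$. Then $t\mapsto\tilde v(Y_t)$ is continuous with values in $\{0,1\}$, so it equals $\tilde v(0)$ throughout. Thus $v=\tilde v(0)$ $\gamma$-a.e., again contrary to (\ref{noncon}).\epf

\subsection{Proofs of Theorems \ref{thm-3} and \ref{thm-2}(ii)}

Say that a Borel set is {\it good} if all its semipolar subsets are polar. A countable union of good sets is good. A nonpolar nearly Borel set contains a nonpolar Borel set, and hence a nonpolar compact set by Hunt's approximation theorem \cite[Section I.10]{BG68}. Therefore a Borel set is good as soon as its compact thin subsets are polar (compare \cite[Lemma 2.1]{HSW19}).

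We shall also use the following fact. The zeros of finite order of a smooth function $f$ are covered by countably many hypersurfaces, which can be taken analytic if $f$ is analytic. Indeed, in a chart each such zero lies in one of the sets $\{\partial^\beta f=0,\ \nabla\partial^\beta f\ne0\}$.

\medskip\noindent{\bf Proof of Theorem \ref{thm-3}.} By Proposition \ref{blow}(B), $S\setminus C(S)$ is good. By Lemma \ref{null}, so is every Borel subset of $C(S)$ of surface measure zero. Hence $S$ is good if $C(S)$ is null.

Suppose that $C(S)$ is not null. By Lemma \ref{char}, there are coordinates $(y,z)$ with $S=\{z=0\}$, a constant $c_1>0$ and a compact set $F\subset C(S)$ of positive surface measure on which
$$
V_iz=V_lV_iz=0,\qquad V_0z\ge2c_1 .
$$
Localize as in \S2.1. Put $\varepsilon_j=2^{-j}$ and $K_j=F\times[0,\delta\varepsilon_j]$. Here $0<\delta\le c_1/4$ is so small that, on $K_j$, we have $V_0z\ge c_1$ and $|V_iz|+|V_lV_iz|\le\varepsilon_j$. Let $x\in K_j$ and $\varepsilon_j\le t\le1$. If $X_s\in K_j$ for some $s\in[t/2,t]$, then
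$$
|z(X_s)-z(x)-sV_0z(x)|\ge c_1t/4 .
$$
By Lemma \ref{taylor}, this has probability at most $Ct$. Lemma \ref{slab} shows that $F$ is thin and not polar.\epf

\noindent{\bf Proof of Theorem \ref{thm-2}(ii).} By Lemma \ref{char} and the first paragraph of the preceding proof, $S\setminus\Sigma$ is good for every hypersurface $S$.

Let $\mathcal A$ be a subfamily, possibly empty, of the fields $V_i$ and $[V_i,V_l]$. On the open set where its members are linearly independent, let $Z_{\mathcal A}$ be the component of $V_0$ orthogonal to their span. This is a smooth field, and each point of $M\setminus\Sigma$ is a zero of some $Z_{\mathcal A}$. The zeros of infinite order of $Z_{\mathcal A}$ form a good set, by Proposition \ref{blow}(A). Its other zeros lie in countably many sets of the form $S\setminus\Sigma$. Hence $M\setminus\Sigma$ is good.\epf

\section{Proof of Theorem \ref{thm-1}}\label{sec4}

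We first check the familiar fact that $X$ cannot leave a leaf.

\begin{lem}\label{leaf}
Suppose that the data are analytic and that $x$ lies in the leaf $N$. Then, $P^x$-a.s., $(X_t)_{t<\zeta}$ is a continuous path in the manifold $N$. Consequently $X$ is the solution of (\ref{sde}) on $N$, up to its explosion from $N$.
\end{lem}
\pf {\it Step 1.} The ring of analytic germs at a point is Noetherian. So each point has a coordinate neighborhood on which there are finitely many iterated brackets $Z_1,\dots,Z_e$, including $V_0,\dots,V_n$, such that each $[V_i,Z_a]$, $0\le i\le n$, is a combination of them with analytic coefficients. By induction they span $\mathcal L$ on this neighborhood. The matrix ${\bf Z}$ with columns $Z_a$ satisfies $V_i{\bf Z}=(DV_i){\bf Z}+{\bf Z}C_i$ with analytic matrices $C_i$. Hence the vector $\Theta$ of its minors of a given order satisfies $V_i\Theta=A_i\Theta$, $0\le i\le n$, with analytic matrices $A_i$.

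While $X$ stays in the neighborhood, $\Theta(X_t)$ therefore solves a linear stochastic differential equation. The fundamental matrix of such an equation is invertible, so $\Theta(X_t)$ vanishes either throughout or never. Using a countable cover and rational starting times, we see that $\dim\mathcal L(X_t)$ is a.s.\ locally constant on $[0,\zeta)$. So it equals $k:=\dim N$.

{\it Step 2.} Suppose that $\dim\mathcal L(q)=k$, and let $Z_1,\dots,Z_k$ be brackets which are independent at $q$. Let $\iota$ parametrize a $(d-k)$-dimensional submanifold through $q$ transversal to them. Then $(y,z)\mapsto e^{y_1Z_1}\cdots e^{y_kZ_k}\iota(z)$ defines a chart near $q$. Each slice $\{z={\rm const}\}$ lies in a leaf. If it contains a point where $\dim\mathcal L=k$, then it is open in that leaf, and $V_iz=Lz=0$ on it.

By Step 1 and It\^o's formula, $z(X_t)$ is constant while $X$ stays in the chart. Countably many such charts cover $\{\dim\mathcal L=k\}$. Thus $X$ is, locally in time, a continuous path in a leaf, and this leaf must be $N$. If $\zeta<\infty$, then $X$ leaves every compact subset of $M$, and hence of $N$, as $t\uparrow\zeta$.\epf

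\noindent{\bf Proof of Theorem \ref{thm-1}.} Leaves are $\sigma$-compact, so a subset of a leaf is Borel in the leaf if and only if it is Borel in $M$. By Lemma \ref{leaf}, a Borel set $A$ is thin (polar) if and only if, for every leaf $N$, the set $A\cap N$ is thin (polar) for the process on $N$. Hence (H) holds on $M$ if and only if it holds on every leaf. It holds trivially on a leaf which is a point. We may thus assume that $M=N$ is connected and that H\"ormander's condition holds.

If (a) fails, then (H) fails by Theorem \ref{thm-2}(i). If (b) fails, then (H) fails by Theorem \ref{thm-3}.

Suppose that (a) and (b) hold. Let $k$ be the maximal dimension of $D_2$, and put $E=\{x:\dim D_2(x)<k\}$. Outside $E$, the spaces $D_2(x)$ form a smooth subbundle. So (a) and continuity give $\Sigma\subset E$. If $k=0$, then $E$ is empty. Otherwise some exterior product of $k$ of the fields $V_i,[V_i,V_l]$ is not identically zero, and it vanishes on $E$. As $M$ is connected, all zeros of this analytic section have finite order. Hence $E$ is covered by countably many connected analytic hypersurfaces $S$.

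For each of them, $C(S)$ is an analytic subset of $S$, and it is proper by (b). So it has surface measure zero, and $S$ is good by Theorem \ref{thm-3}. The set $M\setminus\Sigma$ is good by Theorem \ref{thm-2}(ii). Therefore $M$ is good, which is (H).\epf

\section{Applications and remark}\label{sec5}

\subsection{Diffusions on Lie groups}

The following result answers Getoor's question for continuous L\'evy processes on Lie groups. For $M=\R^d$ the brackets vanish, and it reduces to the criterion of \cite{HS12} for Brownian motion with drift.

\begin{cor}\label{lie}
Let $V_0,\dots,V_n$ be left-invariant vector fields on a Lie group $M$. Then $X$ satisfies (H) if and only if
\begin{equation}\label{span}
V_0\in{\rm span}\{V_i,\,[V_i,V_l]:1\le i,l\le n\}.
\end{equation}
\end{cor}
\pf If (\ref{span}) fails, then $\Sigma=M$ and Theorem \ref{thm-2}(i) applies. Otherwise $\Sigma=\emptyset$. Then (a) holds on every leaf, and so does (b) by Lemma \ref{char}. Apply Theorem \ref{thm-1}.\epf

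Left-invariant fields are skew-symmetric for right Haar measure. So one integration by parts shows that (\ref{span}) implies the sector condition
$$
|\langle V_0f,g\rangle|\le C\Big(\|f\|_2+\sum_i\|V_if\|_2\Big)\Big(\|g\|_2+\sum_i\|V_ig\|_2\Big),\qquad f,g\in C_c^\infty(M).
$$
For these processes, the sufficient condition of Silverstein \cite{Si77} is therefore also necessary.

\begin{exa}\label{engel}\rm
On $\R^4$ take $V_1=\partial_1$, $V_2=\partial_2+x_1\partial_3+x_1^2\partial_4$ and $V_0=\beta\partial_4$. Started at 0, the process is
$$
X_t=\Big(B_t^1,\ B_t^2,\ \int_0^tB_s^1\,dB_s^2,\ \int_0^t(B_s^1)^2\,dB_s^2+\beta t\Big).
$$
We have $[V_1,V_2]=\partial_3+2x_1\partial_4$ and $[V_1,[V_1,V_2]]=2\partial_4$, so $V_1$ and $V_2$ generate the tangent space. For every $\beta$, the process has smooth transition densities \cite{Ho67}, and $L$ satisfies the strong maximum principle and Harnack's inequality \cite{Bo69}. Nevertheless $\partial_4\notin D_2(x)$ for all $x$, so (H) holds only for $\beta=0$. By Lemma \ref{char} and Theorem \ref{thm-3}, the sets which violate (H) meet every smooth hypersurface in a polar set.
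\end{exa}

\subsection{Diffusions which degenerate on a small set}

\begin{exa}\rm
On $\R^2$ consider the two systems
$$
(V_0,V_1,V_2)=(\partial_2,\ \partial_1,\ x_1^k\partial_2)\ \mbox{ with }k\ge2,\qquad(V_0,V_1,V_2)=(\partial_1,\ x_1\partial_1,\ \partial_2).
$$
Both have $\Sigma=\{x_1=0\}$, and both are elliptic off this line. By Theorem \ref{thm-1}, the first satisfies (H). The second does not, because it violates (b). The first system does not satisfy the sector condition for Lebesgue measure. To see this, take $\chi\in C_c^\infty(\R)$ and normalize $e^{\sqrt{-1}\,\xi x_2}\chi(\xi^{1/(k+1)}x_1)\chi(x_2)$ in $L^2$. As $\xi\to\infty$, its energy is $O(\xi^{2/(k+1)})$, while the drift term is of order $\xi$.
\end{exa}

\begin{cor}\label{generic}
Let $n\ge2$, and give the space of smooth systems $(V_0,\dots,V_n)$ on $\R^d$ the Whitney $C^\infty$ topology.

(i) If $d\le n(n+1)/2$, then (H) holds for a residual set of systems.

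(ii) If $d>n(n+1)/2$, then (H) fails for an open dense set of systems.
\end{cor}
\pf If $V_1(x),\dots,V_n(x)$ are linearly independent, then the vectors $[V_i,V_l](x)$, $i<l$, can be given arbitrary values by a choice of the first derivatives at $x$.

(i) It follows that the 1-jets with $\dim D_2<d$ form a proper algebraic set; this is obvious if $n\ge d$. Such a set is a finite union of submanifolds of positive codimension. By Thom's transversality theorem, for a residual set of systems $\{\dim D_2<d\}$, and hence $\Sigma$, is covered by countably many hypersurfaces. By Lobry's theorem \cite{Lo72}, a generic pair $V_1,V_2$ generates the tangent space at every point. Then all characteristic sets are null by Lemma \ref{char}, and Theorems \ref{thm-2}(ii) and \ref{thm-3} give (H).

(ii) For an open dense set of systems, the $1+n(n+1)/2$ vectors $V_0$, $V_i$, $[V_i,V_l]$, $i<l$, are linearly independent at the origin. Then $\Sigma$ contains a neighborhood of the origin, and Theorem \ref{thm-2}(i) applies.\epf

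\begin{rem}\rm
For smooth systems satisfying H\"ormander's condition, Theorems \ref{thm-2} and \ref{thm-3} decide (H) whenever $\Sigma$ has positive measure or is covered by countably many hypersurfaces. Analyticity serves to guarantee this alternative on every leaf. Without it, $\Sigma$ can be any closed set $F\subset\R^d$. Indeed, take $V_i=\partial_i$ for $i<d$, $V_d=a\,\partial_d$ and $V_0=\partial_d$, where the smooth function $a$ vanishes exactly on $F$, and does so to infinite order. On $F$ the generator is then the heat operator $\frac12\sum_{i<d}\partial_i^2+\partial_d$. This leaves the following problem open.

\medskip\noindent{\bf Question} For which closed Lebesgue null sets $F$ does this diffusion satisfy (H)?
\end{rem}

\end{document}
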